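\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Absence of Van Hove divergences in multi-qubit\\ stabilizer entropy densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probability density function (PDF) of the stabilizer R\'enyi entropy of a Haar-random qubit is known to have a logarithmic Van Hove divergence. Its absence in larger systems has so far rested on numerics and on an assumption about the critical points of the entropy. Here the PDF of order $\alpha=2$ is proved to be continuous for every number of qubits $L\ge2$, so that one qubit is the only exception. Its number of continuous derivatives lies between $d/8-2$ and $d-3$, where $d=2^L$, and is therefore of the order of the Hilbert space dimension. For every integer $\alpha\ge2$, the rescaled PDF is shown to converge to a Gaussian of explicit variance, together with all its derivatives. In addition, continuity is proved for a qudit of dimension at least $145$. It fails for a qutrit, where the Hessian vanishes at a critical point.
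\end{abstract}

\section{Introduction}

Quantum resource theories seek to identify what a quantum state offers beyond classical simulation. Entanglement alone does not answer this question, since stabilizer circuits create highly entangled states and can still be simulated efficiently~\cite{Gottesman}. The missing ingredient is non-stabilizerness, or \emph{magic}, which promotes stabilizer operations to universal computation~\cite{BK}. Its quantitative study relies to a large extent on the \emph{stabilizer R\'enyi entropy} (SRE)~\cite{LOH,LB}.

Haar-random states are the usual benchmark for the SRE. The mean and variance of the stabilizer purity of order two are known exactly~\cite{ZKGG,IECH}, as is the average Pauli spectrum~\cite{TDS}. The full distribution is less well understood. Szombathy et al.\ observed a logarithmic singularity for one qubit~\cite{Sz1} and reported numerical convergence to a Gaussian for many qubits~\cite{Sz2}. Iannotti, Campos Venuti and Hamma~\cite{ICH} derived the one-qubit divergence for all $\alpha\ge2$ and obtained the exact PDF for $\alpha=2$. They also argued that divergences disappear for $d\ge3$. That argument assumes that the critical points are ordinary, and is supported by histograms for a few small systems.

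The assumption is the heart of the problem. A degenerate critical point can produce a divergence in any dimension, and we will see that the Hessian of the stabilizer purity does vanish at a critical point of the qutrit.

In this work, we settle the question for $\alpha=2$ and every number of qubits, without classifying the critical points. We extend the stabilizer purity to a complex polynomial and restrict it to a subspace on which the normalization of the state drops out. There it becomes the weight enumerator of the Hamming code, which is a Fermat form modulo $7$. This bounds the degeneracy of all critical points at once and shows that the smoothness of the PDF grows linearly with $d$. Two and three qubits need separate arguments, which we supply. We then prove the Gaussian law observed in~\cite{Sz2}, at the level of densities and for every integer $\alpha\ge2$. Finally, we discuss what remains true for qudits.

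\section{Measures of non-stabilizerness}

Let $\psi\in\C^d$, $d=2^L$, be a unit vector, and let $\mathbb P_L$ be the set of the $d^2$ Hermitian Pauli strings. We write $w_P=\bra\psi P\ket\psi$. For $\alpha\ge2$, the stabilizer purity and the SRE are~\cite{LOH}
\begin{equation}
\Xi_\alpha(\psi)=\frac1d\sum_{P\in\mathbb P_L}w_P^{2\alpha},\qquad
M_\alpha(\psi)=\frac{\ln\Xi_\alpha(\psi)}{1-\alpha}.
\end{equation}
One has $\sum_Pw_P^2=d$ and $1/d\le\Xi_\alpha\le1$. The value $\Xi_\alpha=1$ is attained exactly at the stabilizer states, which are finite in number.

\section{Probability densities of measures of non-stabilizerness}

When $\psi$ is Haar distributed, the PDFs of the two quantities are related by
\begin{equation}
P_{M_\alpha}(m)=(\alpha-1)e^{(1-\alpha)m}P_{\Xi_\alpha}\big(e^{(1-\alpha)m}\big).
\end{equation}
We regard both as functions on the whole real line, so that statements about regularity include the edges of the support. They have the same regularity. We will study it through the characteristic function $\chi(t)=\E_\psi[e^{it\Xi_2}]$. By Fourier inversion,
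\begin{equation}\label{eq:inversion}
\chi(t)=O(|t|^{-\gamma})\ \text{ with }\ \gamma>k+1\quad\Longrightarrow\quad P_{\Xi_2}\in C^k(\R).
\end{equation}
The following sections establish two results.

\begin{theorem}\label{thm:main}
Let $L\ge2$. Then $\chi(t)=O(|t|^{-\gamma})$ for every $\gamma<d/8$, and also for some $\gamma>1$. In particular, $P_{\Xi_2}$ and $P_{M_2}$ are bounded and continuous. The largest integer $k_L$ for which they belong to $C^{k_L}(\R)$ satisfies
\begin{equation}
\max\{0,\ d/8-2\}\le k_L\le d-3 .
\end{equation}
\end{theorem}

Together with~\cite{ICH}, this shows that $P_{M_2}$ diverges if and only if $L=1$.

\begin{theorem}\label{thm:clt}
Fix integers $\alpha\ge2$ and $k\ge0$, and set
\begin{equation}\label{eq:sigma}
\sigma_\alpha^2=(4\alpha-1)!!+\big[2\alpha^3(\alpha-2)-1\big]\big((2\alpha-1)!!\big)^2 .
\end{equation}
For all sufficiently large $L$, the variable $d^{\alpha}(\Xi_\alpha-\E\Xi_\alpha)/\sigma_\alpha$ has a PDF of class $C^k$. As $L\to\infty$, this PDF and its first $k$ derivatives converge uniformly on $\R$ to the standard Gaussian density and its derivatives.
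\end{theorem}

\section{Van Hove singularities at general critical points}\label{sec:general}

At a non-degenerate critical point in $n$ variables, stationary phase gives a contribution of order $|t|^{-n/2}$ to $\chi$. The one-qubit saddle lies exactly at the threshold $n/2=1$ of Eq.~\eqref{eq:inversion}. We need a replacement for $n/2$ that applies to arbitrary critical points.

Let $f\not\equiv0$ be a rational function on $\C^n$, regular and vanishing at a point $z$. Its local Bernstein--Sato polynomial is the monic polynomial $b(s)$ of least degree for which
\begin{equation}\label{eq:BS}
b(s)f^s=\mathcal D(s)f^{s+1}
\end{equation}
holds near $z$, with $\mathcal D(s)$ a differential operator depending polynomially on $s$. One has $b(s)=(s+1)\tilde b(s)$, and the roots are negative rationals. The \emph{minimal exponent} $\kappa_z(f)$ is minus the largest root of $\tilde b$. It is $+\infty$ if $\nabla f(z)\ne0$, and $n/2$ at a non-degenerate critical point. We use the following known properties; see~\cite{MP}, in particular Theorem~E, for (i)--(iii), and~\cite[Theorem~0.4]{Saito} for (iv).
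\begin{enumerate}
\item[(i)] $\kappa_z(f)$ is unchanged when $f$ is multiplied by a function that is regular and nonzero at $z$. Moreover, $\kappa_{z'}(f)\ge\kappa_z(f)$ for all zeros $z'$ of $f$ near $z$.
\item[(ii)] If $\Lambda$ is an affine subspace through $z$ and $f|_\Lambda\not\equiv0$, then $\kappa_z(f)\ge\kappa_z(f|_\Lambda)$.
\item[(iii)] If $f$ is homogeneous of degree $m\ge2$ and $\operatorname{Sing}f:=\{\nabla f=0\}\subset\C^n$ has dimension $\delta$, then $\kappa_0(f)\ge(n-\delta)/m$.
\item[(iv)] For reduced $f$, one has $\kappa_z(f)>1$ if and only if $\{f=0\}$ is smooth or has a rational singularity at $z$.
\end{enumerate}

The link between $b(s)$ and oscillatory integrals goes back to Malgrange~\cite{Malgrange}. The form we need is proved in Appendix~\ref{app:osc}.

\begin{lemma}\label{lem:osc}
Suppose that $f$ and $z$ are real. There is a neighbourhood $U\subset\R^n$ of $z$ such that $\int e^{itf}\varphi\,dx=O(|t|^{-\gamma})$ for all $\gamma<\kappa_z(f)$ and all $\varphi\in C_c^\infty(U)$.
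\end{lemma}

Related principles are Birch's bound on exponential sums in terms of the singular locus~\cite{Birch}, and the continuity of densities under maps with rational singularities~\cite{AA,Reiser}.

To apply the lemma, we treat $\psi$ and $\bar\psi$ as independent vectors $u,v\in\C^d$. The space $\C^{2d}$ of pairs $(u,v)$ is the complexification of $\R^{2d}\simeq\C^d$, and its real points are $z_\psi=(\psi,\bar\psi)$. The degree-zero homogeneous extension of $\Xi_2$ is $F/r^4$, where $F(u,v)$ is a homogeneous polynomial of degree eight and $r=v^Tu$. Define
\begin{equation}
G_\xi=F-\xi r^4,\qquad \kappa(\psi)=\kappa_{z_\psi}(G_\xi)\quad\text{with }\xi=\Xi_2(\psi).
\end{equation}
By (i), $\kappa(\psi)$ is also the minimal exponent of $F/r^4-\xi$. We can write $\chi(t)=\int_{\R^{2d}}e^{itF/r^4}\rho\,dx$, with $\rho$ a smooth radial probability density supported in an annulus. Lemma~\ref{lem:osc} and a finite partition of unity then give
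\begin{equation}\label{eq:criterion}
\begin{aligned}
\kappa(\psi)>\gamma\ \text{ for all }\psi&\quad\Longrightarrow\quad\chi(t)=O(|t|^{-\gamma}),\\
\kappa(\psi)>1\ \text{ for all }\psi&\quad\Longrightarrow\quad\chi(t)=O(|t|^{-\gamma})\ \text{ for some }\gamma>1.
\end{aligned}
\end{equation}

Since $G_\xi$ is homogeneous, its minimal exponent is the same at all nonzero multiples of $z_\psi$, and these approach the origin. Hence (i)--(iii) give, for any linear subspace $\Lambda\subset\C^{2d}$ with $G_\xi|_\Lambda\not\equiv0$,
\begin{equation}\label{eq:slice}
\kappa(\psi)\ge\kappa_0(G_\xi)\ge\kappa_0(G_\xi|_\Lambda)\ge\frac{\dim\Lambda-\dim\operatorname{Sing}(G_\xi|_\Lambda)}{8}.
\end{equation}
Notice that $\Lambda$ need not contain $z_\psi$. A single well-chosen subspace therefore controls all states.

\section{Case $\alpha=2$}\label{sec:two}

We now prove Theorem~\ref{thm:main}. Up to a fourth root of unity, a Pauli string is $X^aZ^b$ with $a,b\in\F_2^L$, and $v^TX^aZ^bu=\sum_x(-1)^{b\cdot x}u_xv_{x+a}$. Summing the fourth powers over $b$, we obtain
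\begin{equation}\label{eq:F}
F(u,v)=\frac1d\sum_{a,b}(v^TX^aZ^bu)^4
=\sum_{x\in\F_2^L}\ \sum_{h}\ \prod_{\omega_3=0}u_{x+h(\omega)}\prod_{\omega_3=1}v_{x+h(\omega)} .
\end{equation}
Here $h$ runs over the linear maps $\F_2^3\to\F_2^L$, and the products run over $\omega=(\omega_1,\omega_2,\omega_3)\in\F_2^3$. This is the Gowers-norm expression familiar from stabilizer testing~\cite{AD}. The second form shows that $F(u,v)=F(v,u)$.

Let $J$ be the real antisymmetric matrix $XZ$ acting on the first qubit. Multiplication by $J^T$ permutes the matrices $X^aZ^b$ up to signs, so $F(u,Jv)=F(u,v)$. We choose
\begin{equation}
\Lambda=\{(u,Ju):u\in\C^d\}.
\end{equation}
Antisymmetry gives $r=0$ on $\Lambda$. Thus, for every $\xi$, the restriction of $G_\xi$ is the same polynomial,
\begin{equation}\label{eq:octic}
f_L(u):=F(u,u)=\sum_x\sum_h\prod_{\omega\in\F_2^3}u_{x+h(\omega)} .
\end{equation}
It is the genus-$L$ weight enumerator of the $[8,4,4]$ Hamming code, a known Clifford invariant~\cite{NRS}.

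\begin{lemma}\label{lem:smooth}
For every $L$, the gradient of $f_L$ vanishes only at $u=0$.
\end{lemma}

\begin{proof}
Identify $\F_2^3$ with the field $\F_8$, and let $A$ be multiplication by a generator of $\F_8^\times$. It has order $7$, and $A-1$ is invertible. The substitution $h\mapsto h\circ A$ preserves each monomial in Eq.~\eqref{eq:octic}, and its only fixed point is $h=0$. All other orbits have seven elements, so
\begin{equation}
f_L(u)\equiv\sum_xu_x^8,\qquad \frac{\partial f_L}{\partial u_x}\equiv u_x^7\pmod 7 .
\end{equation}
The resultant of $d$ forms in $d$ variables is an integer polynomial in their coefficients. It equals $1$ for the forms $u_x^7$, and it vanishes exactly when the forms have a common nonzero complex root. The resultant of the partial derivatives of $f_L$ is congruent to $1$ modulo $7$, and is therefore nonzero.
\end{proof}

Eq.~\eqref{eq:slice} now gives
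\begin{equation}\label{eq:d8}
\kappa(\psi)\ge d/8\qquad\text{for all }\psi .
\end{equation}
By Eqs.~\eqref{eq:criterion} and~\eqref{eq:inversion}, this proves the decay for all $\gamma<d/8$. For $L\ge4$ it also gives $P_{\Xi_2}\in C^{d/8-2}$. It remains to show that $\kappa(\psi)>1$ for $L=3$ and $L=2$, and to bound $k_L$ from above.

\paragraph{Three qubits.}
Here Eq.~\eqref{eq:d8} gives $\kappa(\psi)\ge1$, and we must exclude equality. We use the following fact, proved in Appendix~\ref{app:cone}. Results of this kind are known for Fano varieties~\cite{Ishii,BHN}.

\begin{lemma}\label{lem:cone}
Let $\mathcal X=\{g=0\}\subset\C P^n$, $n\ge4$, be a hypersurface of degree $n$ with isolated singularities. If one of them is not rational, then $e\cdot\nabla g\equiv0$ for some nonzero constant vector $e$.
\end{lemma}

Fix $\psi$, let $\xi=\Xi_2(\psi)$, and consider the octic in nine variables
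\begin{equation}
g(s,u)=G_\xi(u+s\psi,\ Ju+s\bar\psi).
\end{equation}
Since $g(0,u)=f_3(u)$, the hypersurface $\mathcal X=\{g=0\}\subset\C P^8$ is smooth along the hyperplane $s=0$. Its singular locus is then finite.

Suppose that $\kappa(\psi)\le1$. By (ii) and (iv), the point $[1:0]$ is a non-rational singularity of $\mathcal X$. Lemma~\ref{lem:cone} shows that $\mathcal X$ is a cone with vertex $[e]$. The vertex is singular, so it lies off $s=0$. Thus $\mathcal X$ is a cone over the smooth hypersurface $\{f_3=0\}$, and the vertex is its only singular point. It follows that $[e]=[1:0]$, that is, $\partial_sg\equiv0$.

On the other hand, $r^4=O(s^4)$, and the two symmetries of $F$ give
\begin{equation}
\partial_sg(0,u)=\tfrac12\big(\psi+J^{-1}\bar\psi\big)\cdot\nabla f_3(u).
\end{equation}
By antisymmetry, $J^{-1}\bar\psi$ is orthogonal to $\psi$, so the vector in parentheses is nonzero. If the right-hand side vanished identically, $f_3$ would be invariant under translations by this vector. The vector would then be a critical point of $f_3$, contrary to Lemma~\ref{lem:smooth}. Hence $\kappa(\psi)>1$.

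\paragraph{Two qubits.}
For this case we need the Hessian. In any dimension, define
\begin{equation}\label{eq:HB}
H=\frac1d\sum_Pw_P^3P=\frac1d\sum_Pw_P^2\,P\ket\psi\bra\psi P,\qquad
B(v)=\frac1d\sum_Pw_P^2\bra\psi P\ket v^2 .
\end{equation}
To check that the two forms of $H$ agree, let $\epsilon_{PR}=\pm1$ according to whether the Pauli strings $P$ and $R$ commute or anticommute. Expanding $\Tr(\ket\psi\bra\psi R\ket\psi\bra\psi R)$ in the Pauli basis gives $d^{-1}\sum_P\epsilon_{PR}w_P^2=w_R^2$. Both forms therefore satisfy $\Tr(HR)=w_R^3$.

For a unit vector $v\perp\psi$, the expectation of $P$ in the state $\psi\cos\tau+v\sin\tau$ is $w_P+2\tau\re\bra\psi P\ket v+\tau^2(\bra vP\ket v-w_P)+O(\tau^3)$. Taking fourth powers and writing $\xi=\Xi_2(\psi)$, we find
\begin{equation}\label{eq:hess}
\begin{aligned}
\Xi_2(\psi\cos\tau+v\sin\tau)&=\xi+8\tau\re\bra\psi H\ket v+4\tau^2Q(v)+O(\tau^3),\\
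Q(v)&=\bra v(4H-\xi)\ket v+3\re B(v).
\end{aligned}
\end{equation}
Critical points are thus characterized by $H\psi=\xi\psi$. The following lemma is proved in Appendix~\ref{app:rank}.

\begin{lemma}\label{lem:rank}
For $L=2$, the real quadratic form $Q$ on $\psi^\perp\simeq\R^6$ has rank at least two at every critical point.
\end{lemma}

At a non-critical point, $\kappa(\psi)=\infty$. At a critical point, the Hessian of $G_\xi$ at $z_\psi$ has rank at least two. Moreover, the cone $\operatorname{Sing}G_\xi\subset\C^8$ meets the four-dimensional subspace $\Lambda$ only at the origin, by Lemma~\ref{lem:smooth}. Its dimension is therefore at most four.

Restrict $G_\xi$ to a general three-dimensional affine subspace through $z_\psi$. This subspace meets $\operatorname{Sing}G_\xi$ only at $z_\psi$. By Bertini's theorem, the resulting surface has an isolated singularity there, and its Hessian still has rank at least two. By the splitting lemma, such a singularity has the form $x^2+y^2+z^{m}$ with $m\ge2$, which is rational. Properties (ii) and (iv) give $\kappa(\psi)>1$.

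\paragraph{The upper edge.}
At a stabilizer state, $H=\ket\psi\bra\psi$ and $B$ vanishes on $\psi^\perp$. Eq.~\eqref{eq:hess} reduces to $\Xi_2=1-4\tau^2+O(\tau^3)$. The states within angle $\tau$ of a given state have Haar measure $\sin^{2d-2}\tau$. If $\mathcal N_L$ is the number of stabilizer states, it follows that
\begin{equation}
\Pr(\Xi_2>1-x)\sim\mathcal N_L\,(x/4)^{d-1},\qquad x\to0^+ .
\end{equation}
A density of class $C^{d-2}$ that vanishes on $(1,\infty)$ would make this probability $o(x^{d-1})$. Hence $k_L\le d-3$, and the proof of Theorem~\ref{thm:main} is complete.

\section{Gaussian limit for general $\alpha$}\label{sec:clt}

We turn to Theorem~\ref{thm:clt}. The idea is to split $\Xi_\alpha$ into spherical harmonics, each of which belongs to a single Wiener chaos.

For $P\ne I$, the variable $w_P$ has density proportional to $(1-w^2)^{d/2-1}$ and variance $1/(d+1)$. Let $C_n$ be the monic orthogonal (Gegenbauer) polynomials for this weight. As $d\to\infty$, the rescaled polynomial $d^{n/2}C_n(y/\sqrt d)$ tends to the Hermite polynomial $\mathrm{He}_n(y)$. Therefore
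\begin{equation}\label{eq:geg}
w^{2\alpha}=\sum_{j=0}^\alpha a_jC_{2j}(w),\qquad
d^{\alpha-j}a_j\to A_j:=\frac{(2\alpha)!}{(2j)!\,(\alpha-j)!\,2^{\alpha-j}},
\end{equation}
where $y^{2\alpha}=\sum_jA_j\mathrm{He}_{2j}(y)$.

Let $g\in\C^d$ be a standard complex Gaussian vector. Then $r=\|g\|^2$ and the Haar-random state $\psi=g/\sqrt r$ are independent. Define the homogeneous polynomials of degree $4j$
\begin{equation}
h_j(g)=\sum_{P\ne I}r^{2j}\,C_{2j}\big(\bra gP\ket g/r\big).
\end{equation}
Averaging over the unitaries that commute with $P$ shows that $C_{2j}(w_P)$ is orthogonal, on the sphere, to every polynomial of degree less than $4j$. Thus $h_j$ is harmonic, and so it lies in the Wiener chaos of order $4j$. The identity $\sum_{P\ne I}w_P^2=d-1$ gives $h_1=0$, whence
\begin{equation}\label{eq:decomp}
\Xi_\alpha-\E\Xi_\alpha=\frac1d\sum_{j=2}^\alpha a_jh_j(\psi).
\end{equation}

The next lemma is proved in Appendix~\ref{app:chaos}.

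\begin{lemma}\label{lem:chaos}
Let $s_2=96$ and $s_j=(2j)!$ for $j\ge3$. Set $V_1=(r-d)/\sqrt d$ and $V_j=h_j(g)/(\sqrt{s_j}\,d^{j+1})$ for $j\ge2$. As $L\to\infty$, the vector $(V_1,\dots,V_\alpha)$ converges in law to a standard Gaussian vector.
\end{lemma}

We now invoke the superconvergence theorem of Herry, Malicet and Poly~\cite[Sec.~1.3.1]{HMP}. It concerns sequences of random vectors whose components lie in Wiener chaoses of fixed orders. If such a sequence converges in law to a standard Gaussian vector, then for every $m$ the densities eventually belong to the Sobolev space $W^{m,1}$ and converge there. Consequently, for every $m$ and all large $L$,
\begin{equation}\label{eq:super}
\Phi_L(s,\mathbf t):=\E\exp\Big(isV_1+i\sum_{j\ge2}t_jV_j\Big)
\quad\text{satisfies}\quad|\Phi_L(s,\mathbf t)|\le \frac{c_m}{(1+|s|+|\mathbf t|)^{m}},
\end{equation}
with $c_m$ independent of $L$.

To return to the sphere, we condition on $V_1=0$, that is, on $r=d$. Let $\rho_L$ be the density of $V_1$. Let $\phi_L(y,\mathbf t)$ be the characteristic function of $(V_j)_{j\ge2}$ given $V_1=y$. It is continuous in $y$, because $h_j(g)=r^{2j}h_j(\psi)$ with $\psi$ independent of $r$. Fourier inversion in $s$ gives
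\begin{equation}
\rho_L(0)\,\phi_L(0,\mathbf t)=\frac1{2\pi}\int_\R\Phi_L(s,\mathbf t)\,ds .
\end{equation}
By Stirling's formula, $\rho_L(0)\to(2\pi)^{-1/2}$. Eq.~\eqref{eq:super} and dominated convergence then show that $\phi_L(0,\mathbf t)\to e^{-|\mathbf t|^2/2}$, and that $|\phi_L(0,\mathbf t)|\le c_m'(1+|\mathbf t|)^{1-m}$.

The function $\phi_L(0,\cdot)$ is the characteristic function of the variables $U_j=d^{j-1}h_j(\psi)/\sqrt{s_j}$, and Eq.~\eqref{eq:decomp} reads
\begin{equation}
d^\alpha(\Xi_\alpha-\E\Xi_\alpha)=\sum_{j=2}^\alpha d^{\alpha-j}a_j\sqrt{s_j}\,U_j .
\end{equation}
The coefficients converge to $A_j\sqrt{s_j}$. The characteristic function of this sum therefore converges to that of a centred Gaussian of variance $\sum_{j\ge2}A_j^2s_j$. It is also $O((1+|t|)^{1-m})$, uniformly in large $L$. Taking $m=k+3$ and inverting the Fourier transform gives uniform convergence of the density and of its first $k$ derivatives.

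It remains to evaluate the variance. Orthogonality of the Hermite polynomials gives $\sum_{j=0}^\alpha A_j^2(2j)!=(4\alpha-1)!!$, so
\begin{equation}
\sum_{j\ge2}A_j^2s_j=(4\alpha-1)!!-A_0^2-2A_1^2+72A_2^2 .
\end{equation}
Substituting $A_0=(2\alpha-1)!!$, $A_1=\alpha A_0$ and $A_2=\alpha(\alpha-1)A_0/6$, we obtain Eq.~\eqref{eq:sigma}. This proves Theorem~\ref{thm:clt}.

For example, $\sigma_2^2=96$ and $\sigma_3^2=22320$. The first value agrees with the exact variance $96(d-1)/[(d+3)^2(d+5)(d+6)(d+7)]$ of $\Xi_2$~\cite{ZKGG,IECH}.

The result carries over to the SRE. Let $Y$ be the standardized variable of Theorem~\ref{thm:clt}, and let $\varepsilon=\sigma_\alpha d^{-\alpha}/\E\Xi_\alpha$, which tends to zero. Then
\begin{equation}
M_\alpha=\frac{\ln\E\Xi_\alpha+\ln(1+\varepsilon Y)}{1-\alpha}.
\end{equation}
The PDF of $M_\alpha$, centred at $\ln\E\Xi_\alpha/(1-\alpha)$ and measured in units of $\varepsilon/(\alpha-1)$, thus converges to the Gaussian density locally uniformly with all derivatives. For $\alpha=2$ one has $\E\Xi_2=4/(d+3)$, and the width is asymptotic to $\sqrt6/d$.

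\section{General considerations on qudit PDFs}

For a qudit of dimension $q$, the Pauli strings are replaced by the displacement operators $D_{\mathbf a}=X^{a_1}Z^{a_2}$, with $\mathbf a\in\mathbb Z_q^2$. The stabilizer purity is $\Xi_\alpha=q^{-1}\sum_{\mathbf a}|\bra\psi D_{\mathbf a}\ket\psi|^{2\alpha}$. Section~\ref{sec:general} applies unchanged, although the symmetry of order seven is no longer available.

\begin{proposition}\label{prop:qudit}
For $q\ge145$, the PDF of $\Xi_2$ is continuous. For large $q$, it has at least $c\sqrt q$ continuous derivatives, where $c>0$ is an absolute constant. For $q=3$ and any $\alpha\ge2$, the PDF of $\Xi_\alpha$ is not continuous.
\end{proposition}

We begin with large $q$. Summing over the clock index gives
\begin{equation}
F(u,v)=\sum_a\ \sum_{x_1+x_2=x_3+x_4}u_{x_1}v_{x_1+a}\,u_{x_2}v_{x_2+a}\,v_{x_3}u_{x_3+a}\,v_{x_4}u_{x_4+a}.
\end{equation}
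Let $S\subset\mathbb Z_q$ be a set of $m$ elements whose differences $x-y$, with $x\ne y$, are all distinct. Take $\Lambda=\{(u,u):\operatorname{supp}u\subset S\}$ and write $p_k=\sum_xu_x^k$.

The term $a=0$ forces $\{x_1,x_2\}=\{x_3,x_4\}$ and contributes $2p_4^2-p_8$. The terms $a\ne0$ force all $x_i$ to be equal and contribute $p_4^2-p_8$. Hence
\begin{equation}
G_\xi|_\Lambda=3p_4^2-2p_8-\xi p_2^4 .
\end{equation}
At a singular point, every coordinate satisfies $2u_x^7-3p_4u_x^3+\xi p_2^3u_x=0$. The map $(p_2,p_4)$ therefore has finite fibres on the singular locus, which has dimension at most two. Eq.~\eqref{eq:slice} gives $\kappa(\psi)\ge(m-2)/8$.

The Golomb ruler $\{0,1,4,13,28,33,47,54,64,70,72\}$ provides $m=11$ whenever $q\ge145$, and then $\kappa(\psi)\ge9/8$. The construction of Erd\H os and Tur\'an~\cite{ET} provides $m$ of order $\sqrt q$. Eqs.~\eqref{eq:criterion} and~\eqref{eq:inversion} now give the first two claims.

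For the qutrit, let $y_{\mathbf a}=|\bra\psi D_{\mathbf a}\ket\psi|^2$ for the eight nonzero $\mathbf a$. These numbers sum to $2$. By convexity, $\Xi_\alpha\ge\xi_{\min}:=(1+8\cdot4^{-\alpha})/3$, with equality exactly when all $y_{\mathbf a}=1/4$ (cf.~\cite{CF}). The constraint also cancels the linear terms around this point, so
\begin{equation}
\Xi_\alpha-\xi_{\min}=O\Big(\sum_{\mathbf a\ne0}(y_{\mathbf a}-\tfrac14)^2\Big).
\end{equation}

Let $\Pi\ket x=\ket{-x}$ be the parity operator, and let $\psi_0=(\ket1-\ket2)/\sqrt2$. Since $\ket{\psi_0}\bra{\psi_0}=(I-\Pi)/2$ and $|\Tr(D_{\mathbf a}\Pi)|=1$, we have $y_{\mathbf a}(\psi_0)=1/4$. Parity preserves each $y_{\mathbf a}$. In the chart $\psi\propto\psi_0+v$, with $v\perp\psi_0$, it acts as $v\mapsto-v$. Thus $y_{\mathbf a}-1/4=O(\|v\|^2)$ and
\begin{equation}
\Xi_\alpha-\xi_{\min}=O(\|v\|^4).
\end{equation}
In particular, the Hessian vanishes identically at $\psi_0$, so this critical point is not ordinary.

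The chart has four real dimensions, whence $\Pr(\Xi_\alpha\le\xi_{\min}+x)\ge c'x$ for small $x>0$ and some $c'>0$. A continuous density vanishing below $\xi_{\min}$ would give $o(x)$. This completes the proof of Proposition~\ref{prop:qudit}.

\section{Conclusions}

We have shown that, among systems of qubits, the Van Hove divergence of the order-two stabilizer entropy occurs only for a single qubit. From two qubits onward the PDF is continuous, and its order of differentiability is bounded above and below by linear functions of $2^L$. For every integer R\'enyi index, the rescaled PDF approaches a Gaussian together with all its derivatives.

Some questions remain open. We do not know the exact value of $k_L$ between $d/8-2$ and $d-3$. For integer $\alpha>2$ we have excluded divergences only for sufficiently large $L$. We have not excluded them for single qudits with $3\le q<145$, and the qutrit shows that in this range the critical points cannot be assumed to be ordinary.

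\appendix

\section{Decay of oscillatory integrals}\label{app:osc}

Here we prove Lemma~\ref{lem:osc}. Write $I_\varphi(t)=\int e^{itf}\varphi\,dx$. We may assume that $\nabla f(z)=0$, since otherwise $I_\varphi$ decays rapidly. By complex conjugation, it suffices to consider $t\to+\infty$.

For a sufficiently small $U$ and all $\varphi\in C_c^\infty(U)$, there is an asymptotic expansion~\cite[Theorem~6.3]{AGV}
\begin{equation}\label{eq:AGV}
I_\varphi(t)\sim\sum_\beta\sum_{k=0}^{n-1}c_{\beta,k}(\varphi)\,t^{-\beta}(\ln t)^k .
\end{equation}
The exponents $\beta$ run over finitely many increasing arithmetic progressions of positive rationals, independent of $\varphi$. The expansion can be differentiated term by term, because $I_\varphi'=iI_{f\varphi}$ has an expansion of the same form. We shrink $U$ so that Eq.~\eqref{eq:BS} also holds on it.

For integers $k\ge0$, Eq.~\eqref{eq:BS} gives
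\begin{equation}
\tilde b(k)\frac{f^k}{k!}=\mathcal D(k)\frac{f^{k+1}}{(k+1)!}.
\end{equation}
Multiply by $(it)^k$ and sum over $k$. With $\theta=t\partial_t$, the result is
\begin{equation}
\tilde b(\theta)\,e^{itf}=\mathcal D(\theta)\,\frac{e^{itf}-1}{it}=\mathcal D(\theta)\,\frac{e^{itf}}{it}.
\end{equation}
The last step uses $\mathcal D(-1)1=0$, which is Eq.~\eqref{eq:BS} at $s=-1$. Writing $\mathcal D(s)=\sum_js^j\mathcal D_j$ and integrating by parts against $\varphi$, we obtain
\begin{equation}\label{eq:ode}
\tilde b(\theta)I_\varphi(t)=\sum_j\theta^j\Big[\frac{I_{\mathcal D_j^T\varphi}(t)}{it}\Big].
\end{equation}

If all coefficients in Eq.~\eqref{eq:AGV} vanish for all $\varphi$, there is nothing to prove. Otherwise, let $\beta$ be the smallest exponent that occurs for any $\varphi$. Choose such a $\varphi$, and let $k$ be maximal with $c_{\beta,k}(\varphi)\ne0$. The right-hand side of Eq.~\eqref{eq:ode} contains only exponents at least $\beta+1$. On the left-hand side, the coefficient of $t^{-\beta}(\ln t)^k$ is $\tilde b(-\beta)c_{\beta,k}(\varphi)$. Hence $\tilde b(-\beta)=0$, and so $\beta\ge\kappa_z(f)$. The lemma follows from Eq.~\eqref{eq:AGV}.

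\section{Non-rational singularities and cones}\label{app:cone}

Here we prove Lemma~\ref{lem:cone}. As in Wahl's characterization of projective space~\cite{Wahl}, the aim is to produce a vector field of negative degree.

The hypersurface $\mathcal X$ is normal and Cohen--Macaulay, of dimension $N=n-1\ge3$, with dualizing sheaf $\omega_{\mathcal X}=\mathcal O_{\mathcal X}(-1)$. Let $\pi:\tilde{\mathcal X}\to\mathcal X$ be a projective resolution that is an isomorphism over the smooth locus $\mathcal U$. By Kempf's criterion~\cite[Lemma~5.12]{KM}, a point is rational exactly when $\pi_*\omega_{\tilde{\mathcal X}}=\omega_{\mathcal X}$ near it. We therefore have an exact sequence
\begin{equation}
0\to\pi_*\omega_{\tilde{\mathcal X}}\to\mathcal O_{\mathcal X}(-1)\to\mathcal Q\to0,
\end{equation}
where $\mathcal Q\ne0$ has finite support.

Since $H^0(\mathcal O_{\mathcal X}(-1))=0$, the nonzero space $H^0(\mathcal Q)$ injects into $H^1(\pi_*\omega_{\tilde{\mathcal X}})$. By the Leray spectral sequence, the latter injects into $H^1(\omega_{\tilde{\mathcal X}})$. Serre duality and Hodge symmetry then give a nonzero holomorphic $(N-1)$-form on $\tilde{\mathcal X}$. Its restriction to $\mathcal U$ is a nonzero section of
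\begin{equation}
\Omega^{N-1}_{\mathcal U}\simeq T_{\mathcal U}\otimes\omega_{\mathcal U}=T_{\mathcal U}(-1)\subset T_{\C P^n}(-1)|_{\mathcal U}.
\end{equation}

The complement of $\mathcal U$ is finite, and $\mathcal X$ has depth at least three there. Hence $H^0(\mathcal U,\mathcal O)=\C$ and $H^1(\mathcal U,\mathcal O(-1))=H^1(\mathcal X,\mathcal O(-1))=0$. The Euler sequence
\begin{equation}
0\to\mathcal O_{\mathcal U}(-1)\to\mathcal O_{\mathcal U}^{n+1}\to T_{\C P^n}(-1)|_{\mathcal U}\to0
\end{equation}
shows that our section comes from a constant vector $e\ne0$. Tangency to $\mathcal U$ means that $e\cdot\nabla g$ vanishes on $\mathcal X$. This form has degree $n-1$, so it is zero.

\section{Rank of the Hessian for two qubits}\label{app:rank}

Here we prove Lemma~\ref{lem:rank}. Suppose that $\psi$ is critical and that $Q$ has rank at most one. Then
\begin{equation}
Q(v)=8\mu\big(\re\langle\eta|v\rangle\big)^2
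\end{equation}
for some $\mu\in\R$ and some unit vector $\eta\perp\psi$. We separate the parts of $Q$ that are even and odd under $v\mapsto iv$. Using also $H\psi=\xi\psi$, we obtain on all of $\C^4$
\begin{equation}\label{eq:rank1}
H=\frac\xi4I+\frac{3\xi}4\ket\psi\bra\psi+\mu\ket\eta\bra\eta,\qquad
B(v)=\xi\langle\psi|v\rangle^2+\frac{4\mu}3\langle\eta|v\rangle^2 .
\end{equation}
Taking the trace and the Pauli coefficients of $H$ gives
\begin{equation}\label{eq:cubic}
\mu=1-\frac{7\xi}4,\qquad w_P^3=\frac{3\xi}4w_P+\mu\bra\eta P\ket\eta\quad(P\ne I).
\end{equation}

We realize $\C^4$ as the even-parity sector of three fermionic modes, with Majorana operators $\gamma_1,\dots,\gamma_6$. Up to signs, the fifteen nontrivial Pauli strings are $P_{jk}=i\gamma_j\gamma_k$, $j<k$. Two of them anticommute exactly when they share one index, and the product of three with disjoint indices is $\pm I$. Define the antisymmetric $6\times6$ matrices
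\begin{equation}
\Gamma_{jk}=\bra\psi P_{jk}\ket\psi,\qquad\Gamma'_{jk}=\bra\eta P_{jk}\ket\eta,\qquad m_{jk}=\bra\eta P_{jk}\ket\psi .
\end{equation}
The group $SU(4)=\mathrm{Spin}(6)$ rotates these matrices, and it maps $(\psi,\eta)$ to the Fock states $(\ket{000},\ket{110})$. Evaluating there, we find an orthonormal basis $e_1,\dots,e_6$ of $\R^6$ such that $\Gamma=\Gamma_0+\Gamma_1$ and $\Gamma'=\Gamma_0-\Gamma_1$, with
\begin{equation}
\Gamma_0=-e_5\wedge e_6,\qquad\Gamma_1=-e_1\wedge e_2-e_3\wedge e_4,\qquad m=i(e_1+ie_2)\wedge(e_3+ie_4).
\end{equation}
In particular, $\Gamma$ is orthogonal.

If $\mu=0$, Eq.~\eqref{eq:cubic} gives $\Gamma_{jk}^2\in\{0,3/7\}$, and no row of $\Gamma$ can have unit norm. Thus $\mu\ne0$. For a Pauli string $R$, the number $B(R\psi)$ is real, because each product $PR$ is Hermitian or anti-Hermitian. Eq.~\eqref{eq:rank1} then implies
\begin{equation}\label{eq:real}
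m_{jk}\in\R\cup i\R\qquad\text{for all }j,k .
\end{equation}

Let $\mathcal V=\operatorname{span}_\C(e_1+ie_2,\,e_3+ie_4)$. We claim that some diagonal sign matrix $\Delta$ satisfies $\Delta\mathcal V=\overline{\mathcal V}$. To see this, write $m=\mathbf x\wedge\mathbf y$ with $\mathbf x,\mathbf y\in\mathcal V$, and put $\mathbf n_j=(x_j,y_j)\in\C^2$. Then $m_{jk}=\det(\mathbf n_j,\mathbf n_k)$.

Change the basis of $\mathcal V$ so that two of the $\mathbf n_j$ become $(1,0)$ and $(0,1)$. By Eq.~\eqref{eq:real}, all coordinates and all determinants then lie in $\R\cup i\R$. If some $\mathbf n_l$ has two nonzero coordinates, rescale the basis so that $\mathbf n_l=(1,1)$. This preserves the property, and now $x_j-y_j\in\R\cup i\R$ as well. In either case, every $\mathbf n_j$ lies in $\R^2$ or in $i\R^2$. Setting $\Delta_{jj}=+1$ or $-1$ accordingly gives $\Delta\mathbf x=\bar{\mathbf x}$ and $\Delta\mathbf y=\bar{\mathbf y}$, which proves the claim.

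The spaces $\mathcal V$ and $\overline{\mathcal V}$ are the two eigenspaces of $\Gamma_1$ with eigenvalues $\pm i$. Hence $\Delta$ preserves $W=\operatorname{span}_\R(e_1,\dots,e_4)$ and has signature $(2,2)$ on it. Moreover,
\begin{equation}
\Delta\Gamma_1\Delta=-\Gamma_1,\qquad\Delta\Gamma_0\Delta=(\det\Delta)\,\Gamma_0 .
\end{equation}
We exclude the two values of $\det\Delta$ in turn.

\emph{Case $\det\Delta=-1$.} Then $\Delta$ has signature $(3,3)$ and $\Delta\Gamma\Delta=-\Gamma$. After relabelling the indices, $w_P\ne0$ only if $P=I$ or $P=P_{jk}$ with $j\le3<k$. For such a $P$ and for $R\in\{P_{12},P_{13},P_{23}\}$, we have $\re\bra\psi PR\ket\psi=0$. Indeed, either $P=I$ and $w_R=0$, or $P$ anticommutes with $R$, or $PR=\pm P_{ll'}$ with $l,l'\ge4$. The form
\begin{equation}
\frac14\sum_Pw_P^2\big(\re\bra\psi P\ket v\big)^2=\frac12\big(\bra vH\ket v+\re B(v)\big)
\end{equation}
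therefore vanishes on the real span of the three vectors $R\psi$. This span is a three-dimensional subspace of $\psi^\perp$, because the three operators anticommute and $w_R=0$. By Eq.~\eqref{eq:rank1}, the same form equals $\xi\|v\|^2/8$ on $\{\psi,\eta\}^\perp$, which has real dimension four. These two subspaces of $\R^6$ intersect nontrivially, a contradiction.

\emph{Case $\det\Delta=+1$.} Replacing $\Delta$ by $-\Delta$ if necessary and relabelling, we may take $\Delta=\operatorname{diag}(-1,-1,1,1,1,1)$, with the first two coordinate vectors in $W$. Then $\Gamma_1$ is supported on the pairs $j\le2<k$, and $\Gamma_0$ on the pairs within $\{3,4,5,6\}$. By Eq.~\eqref{eq:cubic}, the nonzero entries of $\Gamma_1$ have square $5\xi/2-1$, and those of $\Gamma_0$ have square $1-\xi$.

The first two rows of $\Gamma$ have unit norm. Each of them thus has the same number $\ell\in\{1,2,3,4\}$ of nonzero entries, and $5\xi/2-1=1/\ell$. Since $\sum_{j<k}(\Gamma_0)_{jk}^2=1$, the number
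\begin{equation}
\frac1{1-\xi}=\frac{5\ell}{3\ell-2}
\end{equation}
is an integer. This leaves $\ell=1$ and $\ell=4$.

If $\ell=1$, one of the last four rows contains no entry of $\Gamma_1$. Its squared norm is then at most $3/5$, which is impossible. If $\ell=4$, each of the last four rows contains two entries of $\Gamma_1$ of square $1/4$. It therefore contains exactly one entry of $\Gamma_0$, of square $1/2$. The antisymmetric matrix $\Gamma_0$ would then have rank four, whereas its rank is two. This proves the lemma.

\section{Joint Gaussian limit of the harmonics}\label{app:chaos}

Here we prove Lemma~\ref{lem:chaos}. Fix $j\ge2$ and put $n=2j$. For an operator $T$ on $(\C^d)^{\otimes n}$, let $\mathcal W(T)$ be the Wick-ordered version of $\bra{g^{\otimes n}}T\ket{g^{\otimes n}}$. This is its projection on the chaos of order $2n$. With $\|\cdot\|$ the Hilbert--Schmidt norm, Wick's theorem gives
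\begin{equation}\label{eq:wick}
\E|\mathcal W(T)|^2=\sum_{\pi,\pi'\in S_n}\Tr(T^\dagger\pi T\pi')\le(n!)^2\|T\|^2 .
\end{equation}

Write $C_{2j}(w)=\sum_{l=0}^jc_lw^{2l}$, where $c_j=1$ and $c_l=O(d^{l-j})$. Since $h_j$ already lies in that chaos, we have $h_j=\mathcal W(K+K')$, with
\begin{equation}
K=\sum_PP^{\otimes n},\qquad K'=-I^{\otimes n}+\sum_{l<j}c_l\sum_{P\ne I}P^{\otimes2l}\otimes I^{\otimes(n-2l)} .
\end{equation}
Orthogonality of the Pauli strings gives $\|K\|^2=d^{n+2}$. The terms of $K'$ have squared norms $d^n$ for the identity, $O(d^{2l-2j+2+n})$ for $1\le l<j$, and $O(d^{4-2j+n})$ for $l=0$. All of these are $O(d^n)$. By Eq.~\eqref{eq:wick}, we may replace $h_j$ by $\mathcal W(K)$, at the cost of an $L^2$ error $O(\|K\|/d)$.

Up to reordering of the tensor factors, $K=K_1^{\otimes L}$, where
\begin{equation}
K_1=I^{\otimes n}+X^{\otimes n}+Y^{\otimes n}+Z^{\otimes n}.
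\end{equation}
The matrix element $\bra yK_1\ket x$ equals $2$ if $(x,y)$ belongs to the binary linear code
\begin{equation}
\mathcal C=\{(x,\ x+a\mathbf 1):\ a\in\F_2,\ |x|\equiv ja\ (\mathrm{mod}\ 2)\},
\end{equation}
and it vanishes otherwise. Here $|x|$ is the Hamming weight and $\mathbf 1$ is the all-ones vector. The code has minimum weight four, and it contains every word $(x,x)$ with $|x|=2$.

\emph{Variance.} For $T=K$, a term of Eq.~\eqref{eq:wick} equals $\|K\|^2$ if the pair of permutations preserves $\mathcal C$. Otherwise the permuted code meets $\mathcal C$ in at most half of its words, and the term lies between $0$ and $\|K\|^2/d$. It remains to count the pairs that preserve $\mathcal C$.

For $n\ge6$, the words $(x,x)$ with $|x|=2$ are the only words of weight four. The permutations applied to $x$ and to $y$ must then agree on all two-element subsets, and hence coincide. Conversely, equal permutations preserve $\mathcal C$. This gives $n!$ pairs.

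For $n=4$, the code consists of the pairs of even words that are equal modulo $\mathbf 1$. The group $S_4$ acts on the even words modulo $\mathbf 1$ with a kernel of order four. This gives $24\cdot4=96$ pairs. In both cases,
\begin{equation}
\E\,\mathcal W(K)^2=\big(s_j+O(1/d)\big)\,d^{2j+2}.
\end{equation}

\emph{Contractions.} Regard $K_1$ as a tensor with $2n$ indices. It does not factorize across any nontrivial bipartition of them. If it did, $\mathcal C$ would be the direct sum of two codes, and each word of minimum weight would be supported on one side. This is impossible, because the supports of the words $(x,x)$ with $|x|=2$ connect all the indices.

Consequently, there is a constant $\lambda<1$ such that every nontrivial flattening of $K_1$ into a matrix has operator norm at most $\lambda\|K_1\|$. The corresponding flattenings of $K$ have operator norm at most $\lambda^L\|K\|$.

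In real coordinates, the symmetric kernel of $\mathcal W(K)$ is a constant multiple of the average of $K$ over permutations of its $2n$ indices. Each index is embedded isometrically in the complexification of $\R^{2d}$. The flattenings of this kernel therefore have operator norm $O(\lambda^L\|K\|)$. A nontrivial contraction of the kernel with itself is a product of two such flattenings, so its Hilbert--Schmidt norm is $O(\lambda^L\|K\|^2)$.

By the theorem of Nualart and Peccati~\cite{NP}, variables in a fixed chaos converge in law to $\mathcal N(0,1)$ if their variances tend to one and all nontrivial contractions of their kernels tend to zero. Thus $V_j$ converges to $\mathcal N(0,1)$ for each $j\ge2$. The same holds for $V_1$, which lies in the second chaos, by the classical central limit theorem.

Finally, the $V_j$ belong to chaoses of distinct orders and are therefore uncorrelated. For such vectors, Peccati and Tudor~\cite{PT} proved that componentwise Gaussian convergence implies joint Gaussian convergence. This proves the lemma.

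\end{document}
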